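# Gluing and additivity for factorization algebras without local constancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuoka proved that locally constant factorization algebras glue along open covers and satisfy a product formula. We settle both questions for arbitrary factorization algebras on manifolds and other finite-dimensional spaces. Gluing holds in chain complexes, spectra, spaces and every other compactly generated target, but fails in some presentable targets. The product formula is false, already on $\mathbb R\times\mathbb R$ in chain complexes, and we determine its correct form. The main input is that the Weiss topology is hypercomplete. We also prove additivity for constructible factorization algebras on locally conical stratified spaces with no smooth structure.

## 1. Introduction

### Setting

"Category" means ∞-category. Throughout, $\mathcal C$ is a presentable symmetric monoidal category whose tensor product preserves colimits in each variable.

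The spaces $X,Y$ are always *admissible*: second countable, locally compact and Hausdorff, with every compact subset of finite covering dimension. This class contains all second countable manifolds. It is closed under open subsets, finite products and finite disjoint unions.

Let $\mathrm{Op}(X)$ be the poset of open sets. A *sieve* on $U$ is a downward closed subset $\mathcal S\subset\mathrm{Op}(U)$. It is *Weiss* if every finite subset of $U$, including the empty one, lies in a member of $\mathcal S$. A functor $F$ on $\mathrm{Op}(X)$ is a *Weiss cosheaf* if
$$\operatorname*{colim}_{V\in\mathcal S}F(V)\xrightarrow{\ \simeq\ }F(U)$$
for every Weiss sieve on every open $U$. This is the usual Čech descent condition. Weiss sheaves are defined dually.

A functor on $\prod_a\mathrm{Op}(X_a)=\mathrm{Op}(\coprod_aX_a)$ is *separately Weiss* if it is a Weiss cosheaf in each variable. It is *jointly Weiss* if it is a Weiss cosheaf on $\coprod_aX_a$.

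Let $\mathcal O_X$ be the operad whose colours are the open sets, with one operation $(U_i)\to V$ when the $U_i$ are pairwise disjoint subsets of $V$, and none otherwise. An $\mathcal O_X$-algebra $A$ is *multiplicative* if $\bigotimes_iA(U_i)\to A(\bigsqcup_iU_i)$ is an equivalence for every finite disjoint family, including the empty family. A *factorization algebra* is a multiplicative algebra that is a Weiss cosheaf [CG, KSW]. These form a category $\mathrm{Fact}(X)$.

Write
$$\mathrm{Fact}(X;\mathrm{Fact}(Y))\subset\mathrm{Alg}_{\mathcal O_X}(\mathrm{Alg}_{\mathcal O_Y}(\mathcal C))$$
for the full subcategory of those $B$ for which all $B(U,-)$ and all $B(-,V)$ are factorization algebras. Descent is thus tested objectwise; see Remark 6.2 for the other reading. There is a restriction functor
$$\rho:\mathrm{Fact}(X\times Y)\to\mathrm{Fact}(X;\mathrm{Fact}(Y)),\qquad \rho A(U,V)=A(U\times V).$$

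### What was known

*Descent.* Matsuoka [Mat], building on Lurie [HA], proved that locally constant factorization algebras satisfy descent for a large class of diagrams, his "factorizing l-nice covers". Arakawa [Ara] treats isotopy-invariant functors. Without such invariance, Weiss descent and Weiss hyperdescent have been treated as different axioms; see [CŠ, §1].

*Gluing.* The assertion that factorization algebras glue along open covers goes back to Costello and Gwilliam, and is used for example in [GTZ]. Karlsson, Scheimbauer and Walde write that, "although widely expected (and sometimes claimed), there is no proof in the literature" [KSW, §1]. It was proved in the locally constant case in [Mat], and in the constructible case on conically smooth spaces with "enough good disks" in [KSW]. See also [CŠ].

*Additivity.* The functor $\rho$ is an equivalence on locally constant algebras [Mat, Gin]. Ginot conjectured the same for constructible algebras on stratified spaces [Gin, §6.1]. Carmona and Švraka proved this for manifolds with corners [CŠ]. The conically smooth case is due to Švraka; see [CŠ, §1] and [SSS, §1].

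For general factorization algebras, additivity was stated with a sketch of proof by Calaque (see [Mat, Introduction]). It was also stated by Berry [Ber], in a hyperdescent version, and by Ayala and Berry [AB].

### Results

The *stalk* of a presheaf $E$ at a finite set $S\subset X$ is $E_S=\operatorname{colim}_{U\supset S}E(U)$.

**Theorem A (hypercompleteness).** *A map of Weiss sheaves of spaces on $X$ that is an equivalence on all stalks is an equivalence.*

*Consequently, let $F$ be any Weiss cosheaf with values in a cocomplete category. Let $\chi:J\to\mathrm{Op}(X)$ be a small diagram such that $J_S=\{j:S\subset\chi(j)\}$ is weakly contractible for every finite $S\subset X$. Then $\operatorname{colim}_JF\chi\simeq F(X)$.*

So Weiss descent and Weiss hyperdescent coincide, and Matsuoka's descent theorem needs neither local constancy nor an algebra structure.

A presentable category is *compactly assembled* if it is a retract, through colimit-preserving functors, of a compactly generated one. Consider the following hypothesis.

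> **(H)** $\mathcal C$ has a jointly conservative family of colimit-preserving symmetric monoidal functors to presentably symmetric monoidal categories that are compactly assembled.

Every compactly generated $\mathcal C$ satisfies (H). Examples are spaces, spectra, modules over a commutative ring $k$, and the unbounded derived category $D(k)$. So does the derived category of a ringed site with enough points.

**Theorem B (gluing).** *Assume (H). Factorization algebras are closed under pointwise tensor product, and $U\mapsto\mathrm{Fact}(U)$ is a sheaf of symmetric monoidal categories on $X$.*

**Theorem C (the product formula).**

1. *Assume (H). Then $\rho$ is fully faithful, and its essential image consists of the jointly Weiss objects.*
2. *For $X=Y=\mathbb R$, the functor $\rho$ is not essentially surjective when $\mathcal C$ is the category of spaces or any nonzero pointed category, such as $D(k)$ with $k\ne0$.*

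With the definitions above, the unqualified additivity statement is therefore false. By Theorem A, imposing hyperdescent does not repair it.

**Theorem D (gluing needs a hypothesis).** *There is a target $\mathcal C$, which can be chosen stable and linear over any given field, for which $\mathrm{Fact}(\mathbb R\amalg\mathbb R)\to\mathrm{Fact}(\mathbb R)\times\mathrm{Fact}(\mathbb R)$ is not essentially surjective.*

Constructibility removes both obstructions. The terms in the next theorem are defined in §7, and a superscript $c$ denotes constructible objects.

**Theorem E.** *Let $X,Y$ be locally conical stratified spaces, and let $\mathcal C$ be arbitrary. Then $U\mapsto\mathrm{Fact}^c(U)$ is a sheaf on $X$, and $\rho$ restricts to an equivalence*
$$\mathrm{Fact}^c(X\times Y)\simeq\mathrm{Fact}^c(X;\mathrm{Fact}^c(Y)).$$
*Moreover, the ∞-operads of stratified disks satisfy $\mathbb E_X\otimes\mathbb E_Y\simeq\mathbb E_{X\times Y}$.*

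What is new in Theorem E is that it requires neither a smooth structure nor good disks.

## 2. Preliminaries

Targets in this section are cocomplete. A *semilattice* is a poset with binary meets. A nonempty semilattice is cofiltered, hence weakly contractible. Quillen's Theorem A therefore gives:

**(2.1)** A meet-preserving map $f:P\to Q$ of semilattices is cofinal if every element of $Q$ lies below some $f(p)$.

Transitivity of left Kan extensions gives:

**(2.2)** If $u:J\to Q$ is a functor to a poset and $\mathcal S\subset Q$ is downward closed, then $\operatorname{colim}_{\mathcal S}u_!F\simeq\operatorname{colim}_{u^{-1}\mathcal S}F$.

Constant functors are Weiss cosheaves, and so are objectwise colimits of Weiss cosheaves. Applying (2.1) to the maps $V\mapsto g^{-1}V$, $\ U\mapsto(U,V)$ and $(U,V)\mapsto U\times V$ shows the following:

- Pushforward along a continuous map $g$ preserves Weiss cosheaves.
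- A jointly Weiss functor is separately Weiss.
- If $A$ is a Weiss cosheaf on $X\times Y$, then $(U,V)\mapsto A(U\times V)$ is jointly Weiss.

Let $\mathcal B$ be a basis of an arbitrary topological space $T$, closed under binary intersections. Call a functor $F$ on $\mathcal B$ a *cosheaf* if $\operatorname{colim}_{\mathcal S}F\simeq F(U)$ whenever $\mathcal S\subset\mathcal B$ is downward closed with union $U\in\mathcal B$. The next lemma is standard.

**Lemma 2.3.** *Restriction from cosheaves on $\mathrm{Op}(T)$ to cosheaves on $\mathcal B$ is an equivalence, with inverse given by left Kan extension.*

*Proof.* By (2.1), a downward closed subset of $\mathcal B$ is cofinal in the sieve it generates. So a cosheaf on $\mathrm{Op}(T)$ restricts to a cosheaf on $\mathcal B$ and is the left Kan extension of that restriction.

Conversely, let $\tilde F$ be the left Kan extension of a cosheaf $F$ on $\mathcal B$, and let $\mathcal S$ be a sieve covering an open set $\Omega$. By (2.2), $\operatorname{colim}_{\mathcal S}\tilde F\simeq\operatorname{colim}_{\mathcal B\cap\mathcal S}F$. The cosheaf condition says that on $\mathcal B\cap\mathrm{Op}(\Omega)$ the functor $F$ is left Kan extended from $\mathcal B\cap\mathcal S$. Hence this colimit is $\tilde F(\Omega)$. ∎

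**Lemma 2.4.** *Let $f:P\to Q$ be a surjective meet-preserving map of semilattices. Then $f^*$ identifies functors on $Q$ with those functors on $P$ that invert every $p\le p'$ with $f(p)=f(p')$.*

*Proof.* Let $F$ be such a functor on $P$. Then
$$f_!F(f(p))=\operatorname*{colim}_{f(p')\le f(p)}F(p')\simeq\operatorname*{colim}_{f(p')\le f(p)}F(p'\wedge p)\simeq F(p),$$
where the last step is (2.1). So the unit $F\to f^*f_!F$ is an equivalence. Since $f^*$ is conservative, the counit is also an equivalence. ∎

We also use Lurie's Seifert–van Kampen theorem [HA, A.3.1]. It says that if $\chi:J\to\mathrm{Op}(T)$ is a diagram and $\{j:t\in\chi(j)\}$ is weakly contractible for each $t\in T$, then $\operatorname{hocolim}_J\chi\to T$ is a weak equivalence.

## 3. The Weiss topology is hypercomplete

Let $R(X)$ be the set of all finite subsets of $X$, topologized by the basis $\{R(U)\}_{U\in\mathrm{Op}(X)}$. Covers in this basis are exactly Weiss covers. By Lemma 2.3, Weiss sheaves on $X$ are the same as sheaves on $R(X)$.

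The space $R(X)$ is not Hausdorff, and configurations of all cardinalities occur in it, so the usual dimension criterion does not apply directly. We construct sections one cardinality at a time, in the style of classical extension arguments for countable-dimensional spaces.

**Proposition 3.1.** *A sheaf of spaces $E$ on $R(X)$ with contractible stalks has a global section.*

*Proof.* Choose a metric on $X$ whose closed balls are compact. Let $\mathcal K$ be the space of compact subsets of $X$ with the Hausdorff metric, with the empty set at infinite distance from all other points. Call a subset of $\mathcal K$ *hereditary* if it contains every compact subset of each of its members.

If $\Omega\subset\mathcal K$ is open and hereditary, then $\Omega\cap R(X)$ is open in $R(X)$. Indeed, if $S\in\Omega$, then a small closed neighbourhood of $S$ in $X$ belongs to $\Omega$, and hence so do all its finite subsets. Write $\Gamma(\Omega)=E(\Omega\cap R(X))$. For compact hereditary $L\subset\mathcal K$, put
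$$\Gamma[L]=\operatorname*{colim}_{\Omega\supset L}\Gamma(\Omega),$$
where $\Omega$ runs over the open hereditary sets containing $L$.

The open and closed $\varepsilon$-neighbourhoods of such an $L$ are hereditary. To see this, suppose $K\in L$, $\ d_H(K,K')\le\varepsilon$ and $K''\subset K'$. Then $\{x\in K:d(x,K'')\le\varepsilon\}$ belongs to $L$ and is within $\varepsilon$ of $K''$. The closed neighbourhoods are compact, since all their members lie in one compact subset of $X$.

We have three properties.

(a) $\Gamma[\varnothing]\simeq *$ for the empty family, and $\Gamma[L\cup L']\simeq\Gamma[L]\times_{\Gamma[L\cap L']}\Gamma[L']$. Indeed, unions and intersections of the open $\varepsilon$-neighbourhoods of $L$ and $L'$ form neighbourhood bases of $L\cup L'$ and $L\cap L'$, and filtered colimits commute with pullbacks.

(b) For a downward directed family of compact hereditary sets, $\Gamma[\bigcap L_\alpha]\simeq\operatorname{colim}\Gamma[L_\alpha]$. Indeed, an open set containing the intersection contains some $L_\alpha$.

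(c) If $S$ is finite and $2^S$ is its set of subsets, then $\Gamma[2^S]=E_S\simeq *$.

*Step 1: if all members of $L$ have at most $n$ points, then $\Gamma[L]\simeq *$.*

We use induction, starting with $n=-1$, where $L$ is the empty family. Let $L'\subset L$ be the closed subset of members with fewer than $n$ points. For each closed $C\subset L$, the set $C\cup L'$ is compact and hereditary. Put $\Phi(C)=\Gamma[C\cup L']$.

By induction, $\Phi(\varnothing)\simeq *$. By (a), $\Phi$ satisfies Mayer–Vietoris. By (b), $\Phi(C)$ is the colimit of the values of $\Phi$ on the closed neighbourhoods of $C$. So $\Phi$ is a K-sheaf on the compact metric space $L$. By [HTT, 7.3.4.9], it comes from a sheaf on $L$ with global sections $\Gamma[L]$ and stalks
$$\Phi(\{S\})\simeq\Gamma[2^S]\times_{\Gamma[2^S\cap L']}\Gamma[L'].$$
These stalks are contractible by (c) and induction.

All members of $L$ lie in one compact set $K\subset X$. The space $L$ is a countable union of compact sets, each of which embeds in some $K^m$ with $m\le n$. By the countable sum theorem, $L$ has finite covering dimension. Equivalences of sheaves on $L$ are therefore detected on stalks [HTT, 7.2.3.6 and 7.2.1.17]. Thus $\Gamma[L]\simeq *$.

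*Step 2: construction of a section.*

Write $X$ as an increasing union of compact sets $X_n$. Let $M_n$ be the compact hereditary family of subsets of $X_n$ with at most $n$ points. We construct compact hereditary sets $L_n$ and points $e_n\in\Gamma[L_n]$, starting from the empty family $L_0$.

Suppose $L_{n-1}$ and $e_{n-1}$ are given. Step 1 applies to $M_n$ and to $L_{n-1}\cap M_n$, so (a) gives
$$\Gamma[L_{n-1}\cup M_n]\simeq\Gamma[L_{n-1}].$$
By (b), $e_{n-1}$ extends up to homotopy to a point $e_n\in\Gamma[L_n]$, where $L_n$ is some closed $\varepsilon$-neighbourhood of $L_{n-1}\cup M_n$. Let $\Omega_n\subset L_n$ be the corresponding open neighbourhood.

The sets $\Omega_n$ increase and cover $R(X)$, so $E(R(X))\simeq\lim_n\Gamma(\Omega_n)$. The $e_n$ determine compatible path components in this tower. Its limit is therefore nonempty. ∎

*Proof of Theorem A.* Let $E\to E'$ be a stalkwise equivalence of Weiss sheaves. Its fibre over a point of $E'(U)$ is a Weiss sheaf on $U$ with contractible stalks. By Proposition 3.1, $E(U)\to E'(U)$ is surjective on $\pi_0$. The same applies to the diagonal $E\to E\times_{E'}E$ and to all iterated diagonals. Hence $E(U)\to E'(U)$ is an equivalence.

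For the second assertion, consider the map of presheaves $\operatorname{colim}_jh_{\chi(j)}\to h_X$, where $h$ is the Yoneda embedding. Its stalk at $S$ is $|J_S|\to *$. It therefore becomes an equivalence after sheafification. Now map it into the Weiss sheaves $\mathrm{Map}(F(-),d)$, for all objects $d$ of the target. ∎

## 4. Tensor products of Weiss cosheaves

An external product of Weiss cosheaves is clearly separately Weiss. Gluing along $X\amalg Y$ requires it to be jointly Weiss.

**Proposition 4.1.** *Let $\otimes:\mathcal D\times\mathcal E\to\mathcal F$ be a functor of presentable categories preserving colimits in each variable, with $\mathcal E$ compactly assembled. If $F:\mathrm{Op}(X)\to\mathcal D$ and $G:\mathrm{Op}(Y)\to\mathcal E$ are Weiss cosheaves, then $(F\boxtimes G)(U,V)=F(U)\otimes G(V)$ is jointly Weiss.*

*Proof.* Choose a retraction $\mathcal E\xrightarrow{i}\mathcal E'\xrightarrow{r}\mathcal E$ with $\mathcal E'$ compactly generated. Replacing $G$ by $iG$ and $\otimes$ by $-\otimes r(-)$, we may assume that $\mathcal E$ is compactly generated. After replacing $X$ and $Y$ by open subsets, it suffices to treat a Weiss sieve $\mathcal S$ on $X\amalg Y$.

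Define an $\mathcal E$-valued presheaf on $X$ by
$$P(U)=\operatorname*{colim}_{V:\,(U,V)\in\mathcal S}G(V).$$
It maps to the constant presheaf $P'$ with value $G(Y)$. For finite $S\subset X$, the stalk $P_S$ is the colimit of $G$ over
$$\{V:(U,V)\in\mathcal S\text{ for some }U\supset S\}.$$
This is a Weiss sieve on $Y$. So $P\to P'$ is a stalkwise equivalence.

Fix $z\in\mathcal F$, and let $H(U)\in\mathcal E$ represent $\mathrm{Map}(F(U)\otimes-,z)$. Then $H$ is a Weiss sheaf, and
$$\mathrm{Map}(P,H)\simeq\mathrm{Map}\big(\operatorname*{colim}_{\mathcal S}F\boxtimes G,\ z\big),\qquad \mathrm{Map}(P',H)\simeq\mathrm{Map}(F(X)\otimes G(Y),z).$$

For compact $c\in\mathcal E$, write $P_c=\mathrm{Map}(c,P(-))$, and similarly for $P'$ and $H$. The restricted Yoneda embedding of $\mathcal E$ is fully faithful. So $\mathrm{Map}(P,H)$ is the end of the spaces $\mathrm{Map}(P_c,H_{c'})$, and likewise for $P'$.

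By compactness, $P_c\to P'_c$ is a stalkwise equivalence. Each $H_{c'}$ is a Weiss sheaf of spaces. Theorem A now gives $\mathrm{Map}(P',H)\simeq\mathrm{Map}(P,H)$. ∎

**Corollary 4.2.** *Under (H), finite external products of $\mathcal C$-valued Weiss cosheaves are jointly Weiss, and finite pointwise tensor products are Weiss cosheaves.*

*Proof.* The first assertion can be checked after applying the functors in (H), where it follows from Proposition 4.1 by induction. For the second, push forward along the fold map. ∎

## 5. The extension theorem

We extend an algebra first to disjoint unions of small sets, and then from that basis to all open sets. This outline follows [CG, Mat, KSW].

### Operadic tools

Let $\mathcal A$ be a category over $\mathrm{Fin}_*$ with a class of morphisms called inert. Write $\mathrm{Alg}(\mathcal A)$ for the category of functors $\mathcal A\to\mathcal C^\otimes$ over $\mathrm{Fin}_*$ that preserve inert morphisms.

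A product $\mathcal P^\otimes\times\mathcal Q^\otimes$ lies over $\mathrm{Fin}_*$ through the smash product, with pairs of inert morphisms as its inert morphisms. Then $\mathrm{Alg}(\mathcal P^\otimes\times\mathcal Q^\otimes)=\mathrm{Alg}_{\mathcal P}(\mathrm{Alg}_{\mathcal Q}(\mathcal C))$. We call its objects *bifunctors*.

We use three known results.

**(T1)** Let $\mathcal A\subset\mathcal P^\otimes$ be a full subcategory that contains all colours, and contains the source of every active morphism whose target it contains. Then $\mathrm{Alg}(\mathcal P^\otimes)\simeq\mathrm{Alg}(\mathcal A)$, for any target ∞-operad. Indeed, the inclusion is an approximation and is the identity over $\langle1\rangle$, so [HA, 2.3.3.23(1)] applies. This may be used in each variable of a bifunctor [HA, 2.2.5.7].

**(T2)** The wreath product $\mathcal P^\otimes\wr\mathcal Q^\otimes$ has objects $(p_i,(q_{ij})_{j\in J_i})_{i\in I}$, lying over $(\coprod_iJ_i)_+$. We call the indices $i$ *rows* and the pairs $(i,j)$ *entries*. A morphism consists of a morphism $a:(p_i)\to(p'_{i'})$ in $\mathcal P^\otimes$ and, for each $i$ with $a(i)\ne *$, a morphism $(q_{ij})_j\to(q'_{a(i)j'})_{j'}$ in $\mathcal Q^\otimes$. It is inert if all of these are inert. Restriction gives $\mathrm{Alg}(\mathcal P^\otimes\wr\mathcal Q^\otimes)\simeq\mathrm{Alg}(\mathcal P^\otimes\times\mathcal Q^\otimes)$ [HA, 2.4.4.3].

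**(T3)** Write $\mathcal C^\bullet$ for the functor $K_+\mapsto\mathcal C^K$ on $\mathrm{Fin}_*$. For any functor $P$ from $\mathrm{Fin}_*$ to categories,
$$\mathrm{Nat}(P,\mathcal C^\bullet)\simeq\lim_{K_+\to K'_+}\mathrm{Fun}(P(K),\mathcal C^{K'}),$$
where the limit is over twisted arrows. Functors $\mathcal A\to\mathcal C^\otimes$ over $\mathrm{Fin}_*$ correspond to natural transformations $\widehat{\mathcal A}\to\mathcal C^\bullet$, where $\widehat{\mathcal A}(K)=\mathcal A\times_{\mathrm{Fin}_*}(\mathrm{Fin}_*)_{/K_+}$ [GHN, §§4–6].

For a space $Z$, let $D_Z(K)$ be the semilattice of $K$-tuples of pairwise disjoint open sets. Taking unions makes $D_Z$ a functor on $\mathrm{Fin}_*$. Its Grothendieck construction is the full subcategory $\mathcal O_Z^d\subset\mathcal O_Z^\otimes$ of disjoint tuples. Multiplicative algebras are those that preserve all cocartesian morphisms of $\mathcal O_Z^d$. So (T1) gives
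$$\{\text{multiplicative }\mathcal O_Z\text{-algebras}\}\simeq\mathrm{Nat}(D_Z,\mathcal C^\bullet).\tag{5.1}$$

### Statement and proof

Let $\mathcal U$ be a nonempty sieve covering $X$ in the ordinary sense. Let $\mathcal O_{\mathcal U}\subset\mathcal O_X$ be the full suboperad on $\mathcal U$, and let $\mathcal O_{\mathcal U}^d$ be its category of disjoint tuples.

Call a bifunctor $B$ on $\mathcal O_{\mathcal U}^\otimes\times\mathcal O_Y^\otimes$ *good* if it is multiplicative in each variable and satisfies:

> **(G)** For all $U_1,\dots,U_m\in\mathcal U$, the functor $(U'_a,V'_a)_a\mapsto\bigotimes_aB(U'_a,V'_a)$ on $\prod_a(\mathrm{Op}(U_a)\times\mathrm{Op}(Y))$ is jointly Weiss.

Goodness depends only on the restriction to $\mathcal O_{\mathcal U}^d\times\mathcal O_Y^d$. We call any algebra good if its restriction to this category is good, and use a superscript $g$ for good objects.

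**Theorem 5.2.** *For any $\mathcal C$, restriction is an equivalence*
$$\mathrm{Fact}^g(X\times Y)\simeq\mathrm{Alg}^g(\mathcal O_{\mathcal U}^\otimes\times\mathcal O_Y^\otimes).$$

*Proof.* Put $Z=X\times Y$ and $\mathcal W^+=\mathcal O_{\mathcal U}^\otimes\wr\mathcal O_Y^\otimes$. Sending $(U_i,(V_{ij}))$ to $(U_i\times V_{ij})_{i,j}$ defines a functor $\mathcal W^+\to\mathcal O_Z^\otimes$ over $\mathrm{Fin}_*$ that preserves inert morphisms.

Let $\mathcal W\subset\mathcal W^+$ be the full subcategory in which the $U_i$ are pairwise disjoint and, for each $i$, the $V_{ij}$ are pairwise disjoint. An object of $\widehat{\mathcal W}(K)$ is an object $w\in\mathcal W$ together with a labelling $\phi$ of its entries by $K_+$. Define, naturally in $K$,
$$f_K:\widehat{\mathcal W}(K)\to D_Z(K),\qquad f_K(w,\phi)=\Big(\bigcup_{\phi(i,j)=k}U_i\times V_{ij}\Big)_{k\in K}.$$
Let $Q(K)\subset D_Z(K)$ be the full subposet on the image. Call a morphism *vertical* if $f_K$ sends it to an identity.

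*Step 1: functors from $Q(K)$ to a cocomplete category are the same as functors from $\widehat{\mathcal W}(K)$ that invert vertical morphisms.*

Let $\mathcal W_1\subset\widehat{\mathcal W}(K)$ be the full subcategory where no entry is labelled $*$. Deleting the entries labelled $*$, while keeping all rows, is left adjoint to this inclusion.

Let $\mathcal W_2\subset\mathcal W_1$ be the full subcategory where all $U_i$, $J_i$ and $V_{ij}$ are nonempty. Deleting the entries with $U_i\times V_{ij}=\varnothing$, and then the rows with no entries, is right adjoint to this inclusion.

The unit of the first adjunction and the counit of the second are vertical. So we may replace $\widehat{\mathcal W}(K)$ by $\mathcal W_2$.

By disjointness and nonemptiness, there is at most one morphism from one object of $\mathcal W_2$ to another. This preorder has meets. To form a meet, take rows $U_i\cap U'_{i'}$ and entries $V_{ij}\cap V'_{i'j'}$ for pairs with equal labels, and then make the deletions above. The map $f_K$ preserves these meets and sends $\mathcal W_2$ onto $Q(K)$. So $Q(K)$ is closed under intersections, and Lemma 2.4 proves the claim.

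*Step 2: $\mathrm{Nat}(Q,\mathcal C^\bullet)$ is the full subcategory of $\mathrm{Alg}(\mathcal W)$ of objects that are multiplicative in each variable.*

By Step 1 and (T3), it is the category of functors $B:\mathcal W\to\mathcal C^\otimes$ over $\mathrm{Fin}_*$ whose associated transformation $\widehat B$ inverts vertical morphisms.

A morphism $w\to w'$ over $\alpha$ is sent by $B$ to a cocartesian morphism exactly when $\widehat B$ inverts $(w,\alpha)\to(w',\mathrm{id})$. The latter morphism is vertical if $w\to w'$ is inert, or if it expresses multiplicativity in one variable. This proves one inclusion.

Conversely, let $B$ preserve inert morphisms and be multiplicative in each variable. Then
$$\widehat B_K(w,\phi)\simeq\Big(\bigotimes_{\phi(i,j)=k}B(U_i,V_{ij})\Big)_k .$$
In each component, a vertical morphism is sent to a tensor product of composites
$$\bigotimes_i\bigotimes_jB(U_i,V_{ij})\to\bigotimes_iB(U_i,V)\to B(U,V).$$
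Here the $U_i\subset U$ are disjoint, $V_{ij}\subset V$, and $U\times V=\bigsqcup U_i\times V_{ij}$.

For each $i$, either $U_i=\varnothing$ or $\bigsqcup_jV_{ij}=V$. Also, either $V=\varnothing$ or $\bigsqcup_iU_i=U$. Since $B(\varnothing,-)$ and $B(-,\varnothing)$ are unit algebras, both arrows are equivalences. This proves Step 2.

*Step 3: descent for good objects.*

Let $R_K$ be the space of $K$-tuples of pairwise disjoint finite subsets of $Z$. Give it the basic open sets $\{(S_k):S_k\subset W_k\}$ for $(W_k)\in D_Z(K)$. Then $Q(K)$ is also a basis. Indeed, choose small disjoint $U_i\in\mathcal U$ around the distinct first coordinates of the given points, and small disjoint $V_{ij}$ around the corresponding second coordinates.

Let $B\in\mathrm{Alg}(\mathcal W)$ be good, and let $A:Q(1)\to\mathcal C$ be the functor given by Step 2. We claim that $A'=A^{\boxtimes m}$ is a cosheaf on the basis $Q(1)^m$ of $R(Z^{\amalg m})$.

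Write $\gamma\in Q(1)^m$ as $\bigcup_iU_i\times V_i\subset X^{\amalg m}\times Y$, where the $U_i$ are disjoint and each is a member of $\mathcal U$ in one copy of $X$. Then $A'(\gamma)\simeq\bigotimes_iB(U_i,V_i)$, naturally in the $U_i$ and $V_i$.

Let $\mathcal S\subset Q(1)^m$ be a downward closed cover of $\gamma$. Put $N=\coprod_i(U_i\amalg V_i)$ and define
$$\theta:\mathrm{Op}(N)\to Q(1)^m,\qquad\theta\big((U'_i,V'_i)_i\big)=\bigcup_iU'_i\times V'_i .$$
Then $\mathcal T=\theta^{-1}\mathcal S$ is a Weiss sieve on $N$. Indeed, for finite $S_i\subset U_i$ and $T_i\subset V_i$, some member of $\mathcal S$ contains $\bigcup S_i\times T_i$. It then contains $\bigcup U'_i\times V'_i$ for small neighbourhoods $U'_i\supset S_i$ and $V'_i\supset T_i$.

Let $\delta=\bigcup_l\tilde U_l\times\tilde V_l\le\gamma$. For $z=(U'_i,V'_i)_i$ we have
$$A'(\theta z\cap\delta)\simeq\bigotimes_{i,l}B(U'_i\cap\tilde U_l,\ V'_i\cap\tilde V_l).$$
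By (G), this functor of $z$ is the pushforward of a Weiss cosheaf along
$$\coprod_{i,l}\big((U_i\cap\tilde U_l)\amalg(V_i\cap\tilde V_l)\big)\to N.$$
Its colimit over $\mathcal T$ is therefore $A'(\delta)$. It follows that
$$\operatorname*{colim}_{\delta\in\mathcal S}A'(\delta)\simeq\operatorname*{colim}_{z\in\mathcal T}\operatorname*{colim}_{\delta\in\mathcal S}A'(\theta z\cap\delta)\simeq\operatorname*{colim}_{z\in\mathcal T}A'(\theta z)\simeq A'(\gamma).$$
The middle equivalence is (2.1), using $\theta z\in\mathcal S$. The last is the case $\delta=\gamma$. This proves the claim.

Let $\tilde A$ be the left Kan extension of $A$ to $\mathrm{Op}(Z)$. Then $\tilde A^{\boxtimes m}$ is the left Kan extension of $A^{\boxtimes m}$. By Lemma 2.3, it is jointly Weiss for every $m$.

*Step 4: $\mathrm{Fact}^g(Z)\simeq\mathrm{Alg}^g(\mathcal W)$.*

A functor on $D_Z(K)$ is a cosheaf exactly when it is a Weiss cosheaf on $\coprod_kW_k$ for every $(W_k)\in D_Z(K)$.

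Let $\mathcal N(K,K')\subset\mathrm{Fun}(D_Z(K),\mathcal C^{K'})$ consist of the functors $F$ such that $\beta_!\circ F\circ D_Z(\alpha)$ is a cosheaf for all pointed maps $\alpha$ into $K_+$ and $\beta$ out of $K'_+$. These subcategories are preserved by the transition functors in (T3).

Under (5.1), their limit is $\mathrm{Fact}(Z)$. Indeed, the condition on a multiplicative algebra $F$ is that each functor $(W_k)\mapsto F(\bigcup_{k\in K_0}W_k)$, for $K_0\subset K$, is a cosheaf. By stability under pushforward, this holds exactly when $F$ is a Weiss cosheaf.

By Lemma 2.3, each restriction $\mathcal N(K,K')\to\mathrm{Fun}(Q(K),\mathcal C^{K'})$ is fully faithful. Hence $\mathrm{Fact}(Z)\to\mathrm{Nat}(Q,\mathcal C^\bullet)$ is fully faithful. Its image consists of the transformations whose $K$-th component extends to an object of $\mathcal N(K,K)$ for every $K$.

For good $B$, such an extension is $(W_k)\mapsto(\tilde A(W_k))_k$. The functors that must be cosheaves have components
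$$(W_l)_l\mapsto\bigotimes_{k\in K_0}\tilde A\Big(\bigcup_{\alpha(l)=k}W_l\Big),\qquad K_0\subset K.$$
Below any fixed tuple, this is a pushforward of a restriction of $\tilde A^{\boxtimes K_0}$. It is a Weiss cosheaf by Step 3. Together with Step 2, this proves Step 4.

*Step 5: conclusion.*

Consider the restrictions
$$\mathrm{Fact}^g(Z)\xrightarrow{r_1}\mathrm{Alg}^g(\mathcal W^+)\xrightarrow{r_2}\mathrm{Alg}^g(\mathcal W)\xrightarrow{r_3}\mathrm{Alg}^g(\mathcal O_{\mathcal U}^d\times\mathcal O_Y^d).$$
The composite $r_2r_1$ is an equivalence by Step 4. The composite $r_3r_2$ is an equivalence by (T2) and (T1). By two-out-of-six, $r_1$ is an equivalence. One more application of (T2) finishes the proof. ∎

### Proofs of Theorems B and C(1)

Assume (H). By Corollary 4.2, condition (G) is equivalent to its case $m=1$. In particular, every factorization algebra on $X\times Y$ is good. Taking $\mathcal U=\mathrm{Op}(X)$ in Theorem 5.2 proves Theorem C(1).

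For Theorem B, closure under tensor products follows from Corollary 4.2. Also $\mathrm{Fact}(\varnothing)\simeq *$. Let $\mathcal U$ be a nonempty covering sieve of $X$, and put $D_{\mathcal U}(K)=\bigcup_{U\in\mathcal U}D_U(K)$.

Apply (T1) to the disjoint tuples whose union lies in $\mathcal U$. It identifies multiplicative $\mathcal O_{\mathcal U}$-algebras in any symmetric monoidal category $\mathcal D$ with $\mathrm{Nat}(D_{\mathcal U},\mathcal D^\bullet)$.

For each chain in $D_{\mathcal U}(K)$, there is a least $U\in\mathcal U$ such that the chain lies in $D_U(K)$. So the nerve of $D_{\mathcal U}(K)$ is the levelwise homotopy colimit of the nerves of the $D_U(K)$. Hence $D_{\mathcal U}\simeq\operatorname{colim}_{U\in\mathcal U}D_U$. Multiplicative $\mathcal O_{\mathcal U}$-algebras therefore form the limit of the categories of multiplicative $\mathcal O_U$-algebras.

Now take $Y$ to be a point and $\mathcal D=\mathrm{Alg}_{\mathcal O_Y}(\mathcal C)$. The case $m=1$ of (G) is a condition on each $U\in\mathcal U$ separately. Theorem 5.2, applied to $X$ and to each $U$, gives
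$$\mathrm{Fact}(X)\simeq\mathrm{Alg}^g(\mathcal O^\otimes_{\mathcal U}\times\mathcal O^\otimes_Y)\simeq\lim_{U\in\mathcal U}\mathrm{Alg}^g(\mathcal O^\otimes_U\times\mathcal O^\otimes_Y)\simeq\lim_{U\in\mathcal U}\mathrm{Fact}(U).$$
This equivalence is induced by restriction, which is symmetric monoidal. The same argument applies to every open subset of $X$. ∎

## 6. Counterexamples

For $n\ge1$, let $\ell_n\subset\mathbb R^2$ be the closed segment from $(1/n,0)$ to $(0,1/n)$. These segments are disjoint and converge to the origin $o$. The idea is to put one particle on each segment. All the particles can be slid onto either coordinate axis, but no finite set meets every segment.

For open $W\subset\mathbb R^2$, let $M_n(W)$ be the free commutative monoid on $\pi_0(W\cap\ell_n)$. Put
$$M(W)=\begin{cases}\prod_nM_n(W)&\text{if }o\in W,\\ \bigoplus_nM_n(W)&\text{if }o\notin W.\end{cases}$$
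This is a functor to commutative monoids, with $M(\varnothing)=0$.

Addition $M(W)\times M(W')\to M(W\sqcup W')$ is bijective for disjoint $W,W'$. When $o\in W$, this uses that $W$ contains almost all $\ell_n$, so that almost all $M_n(W')$ vanish. Thus $M$ is a multiplicative $\mathcal O_{\mathbb R^2}$-algebra in sets, which we regard as discrete spaces. It restricts to a bifunctor $B(U,V)=M(U\times V)$ that is multiplicative in each variable.

**Proposition 6.1.** *As a functor to spaces, $B$ is separately Weiss but not jointly Weiss.*

*Proof.* Let $M_n^e$ be the degree $e$ part of $M_n$. Let $\delta(W)$ be a point if $o\in W$, and empty otherwise. Then $M=\coprod_dM^d$, where $d=(d_n)$ runs over all sequences of nonnegative integers, and
$$M^d=\begin{cases}\prod_nM_n^{d_n}&\text{if }d\text{ has finite support},\\ \delta\times\prod_nM_n^{d_n}&\text{otherwise.}\end{cases}$$

The symmetric power $\mathrm{SP}^e(W\cap\ell_n)$ has contractible components, indexed by $M_n^e(W)$. So $M_n^e$ is a Weiss cosheaf of spaces by the Seifert–van Kampen theorem. The same theorem applies to $\delta$. By Corollary 4.2, finite products of these functors are Weiss cosheaves. This handles all $d$ of finite support.

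Let $d$ have infinite support, and fix $V$. If $0\notin V$, then $M^d(-\times V)$ is constantly empty. Otherwise choose $n_0$ with $1/n\in V$ for all $n>n_0$. For $N\ge n_0$, consider the Weiss cosheaf
$$F_N(U)=\delta(U\times V)\times\prod_{n\le N}M_n^{d_n}(U\times V).$$
For $0\in U$ and $n>n_0$, placing $d_n$ particles at $(0,1/n)$ gives an element of $M_n^{d_n}(U\times V)$ that is natural in $U$. These elements define maps
$$F_N\to F_{N+1}\to\cdots\to M^d(-\times V).$$
If $0\notin U$, all terms are empty at $U$. If $0\in U$, then $\ell_n\subset U\times V$ for large $n$, so $F_N(U)\to M^d(U\times V)$ is bijective for large $N$. Hence $M^d(-\times V)\simeq\operatorname{colim}_NF_N$ is a Weiss cosheaf. Summing over $d$ and using symmetry, we see that $B$ is separately Weiss.

Now let
$$\mathcal S=\{(U,V):(U\times V)\cap\ell_n=\varnothing\text{ for some }n\}.$$
For finite $S,T\subset\mathbb R$, the set $S\times T$ misses some $\ell_n$. So does a product of small neighbourhoods of $S$ and $T$. Thus $\mathcal S$ is a Weiss sieve on $\mathbb R\amalg\mathbb R$. The summand $M^{(1,1,\dots)}(U\times V)$ is empty for every $(U,V)\in\mathcal S$, but it is a point for $U=V=\mathbb R$. So descent fails for $\mathcal S$. ∎

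*Proof of Theorem C(2).* Every object in the image of $\rho$ is jointly Weiss, so Proposition 6.1 settles the case of spaces.

For pointed $\mathcal C$, apply the colimit-preserving symmetric monoidal functor $T\mapsto T\otimes\mathbf 1$ to $B$. The result lies in $\mathrm{Fact}(\mathbb R;\mathrm{Fact}(\mathbb R))$. Its descent map for $\mathcal S$ has $0\to\mathbf 1$ as a retract, so it is not an equivalence unless $\mathcal C=0$. ∎

**Remark 6.2.** One could instead define $\mathrm{Fact}(X;\mathrm{Fact}(Y))$ using colimits in the category $\mathrm{Fact}(Y)$. The counterexample survives this change. By multiplicativity, a cocone in $\mathrm{Fact}(Y)$ that is an objectwise colimit is a colimit in every term of the limit given by (5.1) and (T3). It is therefore a colimit in $\mathrm{Fact}(Y)$.

*Proof of Theorem D.* Make $P=\mathrm{Op}(\mathbb R)\times\mathrm{Op}(\mathbb R)$ symmetric monoidal under union, and give presheaves of spaces on $P$ the Day convolution. Let $\mathcal C_0$ be the localization consisting of the presheaves that are Weiss sheaves in each variable.

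By (2.1), if $E$ lies in $\mathcal C_0$, then so does $E(-\cup U_0,-\cup V_0)$. So $\mathcal C_0$ is stable under internal homs from representables, and hence from all presheaves. The localization is therefore symmetric monoidal.

The resulting functor $y:P\to\mathcal C_0$ is symmetric monoidal and separately Weiss. Every separately Weiss functor to a presentable category is the composite of $y$ with a colimit-preserving functor. By Proposition 6.1, $y$ is not jointly Weiss.

The functors $y(-,\varnothing)$ and $y(\varnothing,-)$ are factorization algebras on $\mathbb R$. A factorization algebra on $\mathbb R\amalg\mathbb R$ restricting to them would have underlying functor
$$(U,V)\mapsto y(U,\varnothing)\otimes y(\varnothing,V)\simeq y(U,V).$$
This is impossible, since $y$ is not jointly Weiss.

For a stable $k$-linear example, replace $\mathcal C_0$ by $\mathcal C_0\otimes D(k)$ and $B$ by $B\otimes k$. ∎

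## 7. The constructible case

### Definitions

Let $s:X\to P$ be a continuous map to a poset, whose open sets are the upward closed sets. Write $X_p=s^{-1}(p)$ for the strata.

A *disk* is an open set $D\cong\mathbb R^i\times C(L)$, where $C(L)$ is the open cone on a compact space $L$, such that:

- $\mathbb R^i\times\{\text{vertex}\}=D\cap X_p$ for some $p$;
- away from this subset, $s$ depends only on the coordinate in $L$.

Then $p=\min s(D)$ is the *type* of $D$, and $D\cap X_p$ is its *core*. We call $X$ *locally conical* if every point lies in the core of a disk. Open subsets of locally conical spaces are locally conical. So are products, because $C(L)\times C(L')\cong C(L*L')$.

A *disk basis* $\mathcal B$ is a set of disks such that every point lies in the cores of arbitrarily small members. Let $\mathcal B^\sqcup$ be the poset of finite disjoint unions of members. Let $I_{\mathcal B}\subset\mathcal B^\sqcup$ have the same objects, but only the inclusions that are bijective on components and preserve their types. When $\mathcal B$ consists of all disks, write $I$.

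A functor on $\mathrm{Op}(X)$ is *constructible* if it inverts $I$. For a multiplicative algebra, it suffices to invert inclusions between single disks of the same type. The category $\mathrm{Fact}^c(X;\mathrm{Fact}^c(Y))$ consists of the objects of $\mathrm{Fact}(X;\mathrm{Fact}(Y))$ that are constructible in each variable.

Let $\mathbb E_X$ be the ∞-operad obtained from the full suboperad of disks in $\mathcal O_X$ by inverting inclusions between disks of the same type.

For finite $S\subset V$, the poset $\{D\in\mathcal B^\sqcup:S\subset D\subset V\}$ is cofiltered. Theorem A therefore gives:

**(7.1)** Every Weiss cosheaf on $X$ is left Kan extended from $\mathcal B^\sqcup$.

### The structure of constructible cosheaves

The following argument adapts Weiss's proof of isotopy invariance in embedding calculus [Wei, §3]. Let $\mathrm{Conf}(V)$ be the disjoint union, over $n\ge0$, of the unordered configuration spaces of $n$ points in $\coprod_p(V\cap X_p)$.

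**Lemma 7.2.** *The functor $V\mapsto\mathcal G_V=|I_{\mathcal B}\cap\mathrm{Op}(V)|$ is a constructible Weiss cosheaf of spaces.*

*Proof.* For $D\in\mathcal B^\sqcup$, let $c(D)$ be the set of configurations consisting of exactly one point in the core of each component. It is open and contractible, and it is functorial on $I_{\mathcal B}$.

Let $\mathcal S$ be a Weiss sieve on $V$. For each $S\in\mathrm{Conf}(V)$, the objects $D\in I_{\mathcal B}\cap\mathcal S$ with $S\in c(D)$ form a cofiltered poset. The Seifert–van Kampen theorem gives $|I_{\mathcal B}\cap\mathcal S|\simeq\mathrm{Conf}(V)$, naturally in $V$ and $\mathcal S$. By (2.2), $\mathcal G$ is a Weiss cosheaf, and it is equivalent to $\mathrm{Conf}$.

Since $\mathrm{Conf}$ takes disjoint unions to products, it remains to treat an inclusion $D\subset D'$ of disks of the same type. Shrink both disks radially towards a point of the core of $D$ to obtain
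$$D_1\subset D'_1\subset D\subset D'.$$
The inclusions $D_1\subset D$ and $D'_1\subset D'$ are isotopic to homeomorphisms through stratum-preserving embeddings. So $\mathrm{Conf}$ inverts them. By two-out-of-six, it inverts $D\subset D'$. ∎

**Proposition 7.3.** *Let $\mathcal D$ be presentable. Suppose $F:\mathrm{Op}(X)\to\mathcal D$ is left Kan extended from $\mathcal B^\sqcup$ and inverts $I_{\mathcal B}$. Then $F$ is an iterated colimit of functors $H(-)\otimes d$, with $d\in\mathcal D$ and $H$ a constructible Weiss cosheaf of spaces. In particular, $F$ is a constructible Weiss cosheaf.*

*Proof.* Let $u:I_{\mathcal B}\to\mathrm{Op}(X)$ be the inclusion. If $\mathcal L:I_{\mathcal B}\to\mathcal D$ inverts all morphisms, then
$$u_!\mathcal L(V)\simeq\operatorname*{colim}_{\mathcal G_V}\mathcal L\simeq\operatorname*{colim}_{b\in\mathcal G_X}H_b(V)\otimes\mathcal L(b),$$
where $H_b(V)$ is the fibre of $\mathcal G_V\to\mathcal G_X$ over $b$. Each $H_b$ is a constructible Weiss cosheaf, by Lemma 7.2 and universality of colimits in spaces. So $u_!\mathcal L$ has the required form. In particular, it inverts $I_{\mathcal B}$.

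Restriction along $\iota:I_{\mathcal B}\to\mathcal B^\sqcup$ is conservative and preserves colimits, so it is monadic. Hence $F|_{\mathcal B^\sqcup}$ is the realization of its bar resolution $(\iota_!\iota^*)^{\bullet+1}F$. By the first paragraph and induction, each term is $\iota_!\mathcal L$ for some $\mathcal L$ inverting all morphisms. Left Kan extension to $\mathrm{Op}(X)$ finishes the proof. ∎

**Corollary 7.4.** *Let $\mathcal C$ be arbitrary.*

1. *A Weiss cosheaf is constructible as soon as it inverts $I_{\mathcal B}$ for one disk basis $\mathcal B$.*
2. *A separately Weiss functor that is constructible in all variables, except possibly the first, is jointly Weiss.*

*Proof.* Part 1 follows from (7.1) and Proposition 7.3.

For part 2, induction reduces us to two variables. View the functor as a constructible Weiss cosheaf in the second variable, with values in the category of Weiss cosheaves in the first. By Proposition 7.3, it is an iterated colimit of external products of a $\mathcal C$-valued Weiss cosheaf with a space-valued one. These are jointly Weiss by Proposition 4.1, with $\mathcal E$ the category of spaces. ∎

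Part 1 also shows that on a conically smooth space, constructibility can be tested on conically smooth disks.

### Proof of Theorem E

*Additivity.* By Corollary 7.4(2), a bifunctor that is multiplicative, Weiss and constructible in each variable is good.

A factorization algebra $A$ on $X\times Y$ is constructible if and only if $\rho A$ is constructible in each variable. For "if", apply Corollary 7.4(1) to the basis of product disks. For "only if", let $D\subset D'$ be disks of the same type in $X$. The map $A(D\times V)\to A(D'\times V)$ is an equivalence when $V$ is a finite disjoint union of disks. By (7.1), it is an equivalence for all $V$. The other variable is symmetric.

Theorem 5.2 now gives the asserted equivalence of categories.

*Gluing.* Repeat the proof of Theorem B with constructible objects. Corollary 7.4(2) supplies (G) in place of (H). Corollary 7.4(1), applied to the disks in $\mathcal U$, shows that the glued algebra is constructible.

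*Operads.* Let $j$ be the inclusion of the operad of disks into $\mathcal O_X$. Operadic left Kan extension [HA, §3.1.3] is fully faithful here, and is given by
$$j_!A(U)=\operatorname*{colim}_{D_1\sqcup\dots\sqcup D_n\subset U}\ \bigotimes_aA(D_a).$$
This algebra is multiplicative, because the index poset for $U\sqcup U'$ is the product of the index posets for $U$ and $U'$. If $A$ is an $\mathbb E_X$-algebra, then $j_!A$ is a constructible Weiss cosheaf by Proposition 7.3. By (7.1), the counit is an equivalence on factorization algebras. So restriction gives
$$\mathrm{Fact}^c(X)\simeq\mathrm{Alg}_{\mathbb E_X}(\mathcal C).$$
This equivalence is symmetric monoidal, since the left side is closed under pointwise tensor products by Corollary 7.4(2).

Apply this equivalence in each variable in turn. It identifies $\mathrm{Alg}_{\mathbb E_X\otimes\mathbb E_Y}(\mathcal C)$ with the category of bifunctors $B$ such that $B(U,-)\in\mathrm{Fact}^c(Y)$ for all $U$, and $B(-,E)\in\mathrm{Fact}^c(X)$ for all disks $E$.

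For such a $B$ and any $V$, the functor $B(-,V)$ is a colimit of tensor products of functors $B(-,E)$. So it is a constructible Weiss cosheaf. It is also multiplicative, because the multiplicativity maps are morphisms in $\mathrm{Fact}^c(Y)$ that are equivalences on disks. The category in question is therefore $\mathrm{Fact}^c(X;\mathrm{Fact}^c(Y))$.

Thus the product map $\mathbb E_X\otimes\mathbb E_Y\to\mathbb E_{X\times Y}$ induces an equivalence on algebras in every $\mathcal C$. The functor $\mathcal C\mapsto\mathrm{Alg}_{\mathcal O}(\mathcal C)$ is corepresented by the category of presheaves on the symmetric monoidal envelope of $\mathcal O$ [HA, §§2.2.4, 4.8.1]. So the product map induces an equivalence of these presheaf categories. It is therefore fully faithful on envelopes, and hence on spaces of operations.

Finally, it is essentially surjective, because every disk in $X\times Y$ contains a product disk of the same type. ∎
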